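\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bdone}{{\boldsymbol{1}}}
\newcommand{\bdnot}{{\boldsymbol{0}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}

\begin{document}

\title{Equivalent block Jacobi matrices in the Szeg\H{o} class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that equivalent block Jacobi matrices of type $1$, $2$ and $3$ are pairwise asymptotic whenever their spectral measure satisfies the Szeg\H{o} and Blaschke conditions, and that neither condition can be relaxed. The conclusion was previously known under an $L^1$ assumption. The proof rests on a description of the Szeg\H{o} class in terms of the Jacobi parameters alone. We also show that outside this class Szeg\H{o} asymptotics can hold for types $2$ and $3$ and fail for type $1$.
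\end{abstract}
\maketitle

\section{Introduction and results}

Let $(A_n)_{n\ge1}$ and $(B_n)_{n\ge1}$ be bounded sequences of $l\times l$ matrices, with $A_n$ invertible and $B_n$ Hermitian. They define the block Jacobi matrix
\begin{equation*}
J=\begin{pmatrix}
B_1&A_1&\bdnot&\\
A_1^*&B_2&A_2&\ddots\\
\bdnot&A_2^*&B_3&\ddots\\
&\ddots&\ddots&\ddots\end{pmatrix}.
\end{equation*}
We write $\mu$ for its matrix-valued spectral measure, $\mu(\mathbb R)=\bdone$. The right orthonormal polynomials of $\mu$ are given by $p_{-1}=\bdnot$, $p_0=\bdone$, $A_0=\bdone$ and
\begin{equation}\label{recur}
xp_n(x)=p_{n+1}(x)A_{n+1}^*+p_n(x)B_{n+1}+p_{n-1}(x)A_n .
\end{equation}
The leading coefficient of $p_n$ is $(Q_n^*)^{-1}$, where $Q_n=A_1\cdots A_n$ and $Q_0=\bdone$.

The measure determines $J$ only up to equivalence, that is, up to a change
\begin{equation}\label{equiv}
\widetilde A_n=\sigma_n^*A_n\sigma_{n+1},\qquad \widetilde B_n=\sigma_n^*B_n\sigma_n
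\end{equation}
with $\sigma_n$ unitary and $\sigma_1=\bdone$. Such a change gives $\widetilde p_n=p_n\sigma_{n+1}$ and $\widetilde Q_n=Q_n\sigma_{n+1}$. There are three standard normalizations, each of which selects a unique representative (see \cite{DPS}). Type $1$ requires $A_n>0$, type $2$ requires $Q_n>0$, and type $3$ requires $A_n$ to be lower triangular with positive diagonal, in each case for all $n$.

Following Kozhan \cite{K1}, we call $J$ and $\widetilde J$ asymptotic if $\sigma_n$ converges. We say that $J$ has Szeg\H{o} asymptotics if $z^np_n(z+z^{-1})$ converges locally uniformly in the unit disk to a function that is invertible at $0$. This property passes from $J$ to $\widetilde J$ exactly when the two are asymptotic. Kozhan \cite[Theorem 2]{K1} proved that the three types are pairwise asymptotic if
\begin{equation}\label{L1}
\sum_{n=1}^\infty\big[\norm{\bdone-A_nA_n^*}+\norm{B_n}\big]<\infty ,
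\end{equation}
and the Jost asymptotics of \cite{K3} are obtained under the same hypothesis. The natural setting for Szeg\H{o} asymptotics is much wider.

\begin{definition}
Let $f$ be the density of the absolutely continuous part of $\mu$, and let $E_j$ be the eigenvalues of $J$ outside $[-2,2]$, repeated according to multiplicity. The matrix $J$ is in the Szeg\H{o} class if $\sigma_{\rm ess}(J)=[-2,2]$ and the Szeg\H{o} and Blaschke conditions hold:
\begin{gather}
\int_{-2}^2\frac{\log\det f(x)}{\sqrt{4-x^2}}\,dx>-\infty,\label{Sz}\\
\sum_j(|E_j|-2)^{1/2}<\infty.\label{Bl}
\end{gather}
\end{definition}

The singular part of $\mu$ on $[-2,2]$ is arbitrary here. Extending the results of Aptekarev--Nikishin \cite{AN} and Peherstorfer--Yuditskii \cite{PY}, Kozhan \cite[Theorem 2]{K2} showed that every type $2$ matrix in the Szeg\H{o} class has Szeg\H{o} asymptotics. For other representatives that theorem takes the convergence of $\sigma_n$ as an additional hypothesis. Our main result removes this hypothesis for types $1$ and $3$.

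\begin{theorem}\label{main}
In the Szeg\H{o} class, equivalent matrices of type $1$, $2$ and $3$ are pairwise asymptotic. In particular, all three have Szeg\H{o} asymptotics.
\end{theorem}

The difficult case is type $1$. The unitary that connects types $2$ and $3$ is a continuous function of $Q_n$, so this pair can also be handled by \cite{K2}. For type $1$ it is a product of $n$ noncommuting factors, see \eqref{gauge} below.

We deduce Theorem~\ref{main} from two statements about the Jacobi parameters. For a sequence of matrices $Y=(Y_n)_{n\ge0}$ put $\Delta Y_n=Y_n-Y_{n-1}$, and denote its $q$-variation by
\begin{equation*}
[Y]_q=\sup_{n_0<\dots<n_k}\Big(\sum_{i=1}^k\norm{Y_{n_i}-Y_{n_{i-1}}}^q\Big)^{1/q}.
\end{equation*}
Let $\calV_q$ be the space of all sums $Y+W$ with $[Y]_q<\infty$ and $W\in\ell^2$, and let $\calD_q=\{\Delta X:X\in\calV_q\}$. These spaces increase with $q$, and $\calD_1$ consists of the sequences
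\begin{equation*}
V_n+W_n-W_{n-1},\qquad \sum\norm{V_n}<\infty,\quad\sum\norm{W_n}^2<\infty .
\end{equation*}

\begin{theorem}\label{coef}
Let $1\le q<2$ and $(A_n-\bdone)\in\calD_q$. If $\widetilde J$ is equivalent to $J$ and is of type $1$, $2$ or $3$, then $\widetilde J$ is asymptotic to $J$. Moreover, $(\sigma_{n+1})\in\calV_q$ and $(\widetilde A_n-\bdone)\in\calD_q$.
\end{theorem}

\begin{theorem}\label{char}
The following are equivalent:
\begin{itemize}
\item[(a)] $J$ is in the Szeg\H{o} class;
\item[(b)] $(A_n-\bdone),(B_n)\in\calD_1$ for some representative of the equivalence class of $J$;
\item[(c)] $(A_n-\bdone),(B_n)\in\calD_1$ for each of the representatives of type $1$, $2$ and $3$.
\end{itemize}
\end{theorem}

\begin{remarks}
1. For type $1$, condition \eqref{L1} is the case $W=0$ of (b). So each of Theorems~\ref{main} and~\ref{coef} contains \cite[Theorem 2]{K1}.

\smallskip
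2. Theorem~\ref{coef} places no decay condition on $B_n$. It is false for $q=2$, by Example~\ref{ex} at the end of Section~2.

\smallskip
3. We have not found Theorem~\ref{char} in the literature even for $l=1$, although for scalar measures without eigenvalues the implication (a)$\Rightarrow$(b) can be read off from the Geronimus relations. The closest results concern Schr\"odinger operators. Damanik and Remling \cite{DR} proved that $V=W'+Q$ with $W\in L^2$, $Q\in L^1$ if the negative eigenvalues of both $-d^2/dx^2\pm V$ have a finite moment of order $1/2$; see also Damanik--Killip \cite{DK} and Safronov \cite{Saf}. From these papers we borrow the idea of localizing at the length scales of the eigenvalues and using a Riccati equation. Ryckman \cite{Ry} characterized a smaller, strong Szeg\H{o} class of scalar Jacobi matrices by tail sums of the parameters.
\end{remarks}

The last two results show that Theorem~\ref{main} is sharp. First, no weaker requirement on the eigenvalues and on $\det f$ (taken up to a constant factor) gives the conclusion, even for a single pair of types.

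\begin{theorem}\label{conv}
Let $l\ge2$, let $w\ge0$ be integrable on $[-2,2]$, and let $\calE\subset\mathbb R\setminus[-2,2]$ be a bounded set with no accumulation points other than $\pm2$. Suppose that
\begin{equation*}
\int_{-2}^2\frac{\log w(x)}{\sqrt{4-x^2}}\,dx=-\infty\qquad\text{or}\qquad\sum_{E\in\calE}(|E|-2)^{1/2}=\infty .
\end{equation*}
Then there is a block Jacobi matrix with spectrum $[-2,2]\cup\calE$ and with $f=wM$, where $M>0$ is a constant matrix, such that no two of its representatives of type $1$, $2$ and $3$ are asymptotic.
\end{theorem}

Second, Szeg\H{o} asymptotics can hold outside the Szeg\H{o} class: Damanik and Simon \cite{DS} showed that for $l=1$ it holds if and only if $(a_n-1)$ and $(b_n)$ are square summable and conditionally summable. One may therefore hope that Szeg\H{o} asymptotics for type $2$ is all that Theorem~\ref{main} needs. This is not so. The same construction shows that no nonsummable majorant can replace \eqref{L1}.

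\begin{theorem}\label{counter}
Let $l\ge2$, $\varepsilon_n\ge0$ and $\sum\varepsilon_n=\infty$. There is a block Jacobi matrix with
\begin{equation*}
B_n=\bdnot,\qquad\norm{\bdone-A_nA_n^*}\le\varepsilon_n,\qquad\sum\norm{\bdone-A_nA_n^*}^2<\infty,
\end{equation*}
whose representatives of type $2$ and $3$ have Szeg\H{o} asymptotics, while that of type $1$ does not.
\end{theorem}

\section{Proofs of the results}

Write an invertible matrix as $T=\sqrt{TT^*}\,\phi(T)=L\,\chi(T)$, where $\phi(T)$ and $\chi(T)$ are unitary and $L$ is lower triangular with positive diagonal. Both $\phi$ and $\chi$ are smooth maps. If $\widetilde J$ in \eqref{equiv} is of type $1$, then $A_n=(\sigma_n\widetilde A_n\sigma_n^*)\sigma_n\sigma_{n+1}^*$ gives $\phi(A_n)=\sigma_n\sigma_{n+1}^*$. For the other types we use $Q_n=\widetilde Q_n\sigma_{n+1}^*$. Thus, for any $J$,
\begin{equation}\label{gauge}
\sigma_{n+1}^*=\begin{cases}\phi(A_1)\cdots\phi(A_n)&\text{if $\widetilde J$ is of type }1,\\ \phi(Q_n)&\text{if $\widetilde J$ is of type }2,\\ \chi(Q_n)&\text{if $\widetilde J$ is of type }3.\end{cases}
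\end{equation}

We start from a classical inequality, whose short proof is recalled in the Appendix. Here $[Y]_{q;m,n}$ is the $q$-variation of $Y_m,\dots,Y_n$.

\begin{lemma}[Young \cite{Young}]\label{young}
Let $1\le q<2$ and $c_q=\sum_{k\ge1}k^{-2/q}$. For $m<n$,
\begin{equation*}
\Big\|\sum_{k=m+1}^nY_{k-1}\Delta Y'_k-Y_m(Y'_n-Y'_m)\Big\|\le c_q\,[Y]_{q;m,n}[Y']_{q;m,n}.
\end{equation*}
\end{lemma}

Fix $1\le q<2$. With the norm
\begin{equation*}
\norm{X}_{\calV_q}=\inf\big\{\norm Y_{\ell^\infty}+[Y]_q+\norm W_{\ell^2}:X=Y+W\big\},
\end{equation*}
$\calV_q$ is a Banach space of convergent sequences, and $\ell^1\subset\calD_q\subset\ell^2$. Both $\calV_q$ and $\calD_q$ are preserved by adjoints, shifts and changes of finitely many terms. If $X\in\calV_q$ and $\Phi$ is Lipschitz near $\lim X_n$, then $(\Phi(X_n))\in\calV_q$, because $\Phi(X_n)=\Phi(Y_n)+O(\norm{W_n})$ for large $n$. The same holds for functions of two sequences, so $\calV_q$ is closed under products.

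The next lemma adapts the standard treatment of product integrals of finite $q$-variation (see \cite{DN}) to allow the $\ell^2$ summand.

\begin{lemma}\label{prod}
{\rm(i)} For $X,X'\in\calV_q$ put $I(X,X')_n=\sum_{k=1}^nX_{k-1}\Delta X'_k$. Then
\begin{equation*}
\norm{I(X,X')}_{\calV_q}\le C_q\norm X_{\calV_q}\norm{X'}_{\calV_q}.
\end{equation*}
In particular, $(X_{n-1}D_n)$ and $(D_nX_{n-1})$ belong to $\calD_q$ for every $D\in\calD_q$.

{\rm(ii)} $(A_n-\bdone)\in\calD_q$ if and only if $(Q_n)$ belongs to $\calV_q$ and has an invertible limit.
\end{lemma}

\begin{proof}
(i) With $X=Y+W$ and $X'=Y'+W'$,
\begin{equation*}
X_{k-1}\Delta X'_k=Y_{k-1}\Delta Y'_k+\Delta(YW')_k+\big[W_{k-1}\Delta X'_k-(\Delta Y_k)W'_k\big].
\end{equation*}
The bracket is summable by the Schwarz inequality. The middle terms add up to a constant plus the $\ell^2$ sequence $YW'$. In both cases the norm obeys the required bound. By Lemma~\ref{young}, $S=I(Y,Y')$ satisfies
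\begin{equation*}
\norm{S_n-S_m}\le\big(\norm Y_{\ell^\infty}+c_q[Y]_q\big)[Y']_{q;m,n}.
\end{equation*}
Summing the $q$th powers over a partition gives $[S]_q\le(\norm Y_{\ell^\infty}+c_q[Y]_q)[Y']_q$. As $S_0=\bdnot$, the estimate follows. The claim about $D_nX_{n-1}$ is obtained by taking adjoints.

(ii) Sufficiency follows from (i) and $A_n-\bdone=Q_{n-1}^{-1}\Delta Q_n$. Conversely, let $A_n-\bdone=\Delta X_n$ with $X=Y+W\in\calV_q$. The $q$-variation of $(Y_n)_{n\ge N}$ tends to $0$ as $N\to\infty$, since otherwise infinitely many disjoint intervals would each contribute a fixed amount to $[Y]_q^q$. So for large $N$ the sequence $X'_n=X_{N+n}-\lim_k X_k$ has $C_q\norm{X'}_{\calV_q}\le1/3$. By the Neumann series, the equation $R=\bdone+I(R,X')$ has a solution with $\norm{R-\bdone}_{\calV_q}\le1/2$. In particular $\lim R_n$ is invertible. The equation says that $R_0=\bdone$ and $R_n=R_{n-1}A_{N+n}$, so $Q_{N+n}=Q_NR_n$.
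\end{proof}

\begin{proof}[Proof of Theorem~\ref{coef}]
By Lemma~\ref{prod}(ii), $(Q_n)\in\calV_q$ and its limit is invertible. For types $2$ and $3$, \eqref{gauge} then gives $(\sigma_{n+1})\in\calV_q$. For type $1$ we expand
\begin{equation*}
\phi(A_n)-\bdone=\tfrac12(A_n-A_n^*)+O(\norm{A_n-\bdone}^2).
\end{equation*}
The first term is in $\calD_q$ and the second is summable. Lemma~\ref{prod}(ii), applied to the matrices $\phi(A_n)$, again gives $(\sigma_{n+1})\in\calV_q$. In all three cases $\sigma_n$ converges, and $\widetilde Q_n=Q_n\sigma_{n+1}$ is a sequence in $\calV_q$ with invertible limit. Hence $(\widetilde A_n-\bdone)\in\calD_q$.
\end{proof}

Two more lemmas are needed for Theorem~\ref{char}. The first is the $C_0$ sum rule; see also \cite[Theorem 1]{K2} for its statement.

\begin{lemma}[Damanik--Killip--Simon \cite{DKS}]\label{sumrule}
Assume $\sigma_{\rm ess}(J)=[-2,2]$ and \eqref{Bl}, and write $E_j=z_j+z_j^{-1}$ with $|z_j|<1$. Then \eqref{Sz} holds if and only if $|\det Q_n|$ has a finite nonzero limit, and in that case
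\begin{equation*}
\lim_{n\to\infty}|\det Q_n|^2=(2\pi)^l\exp\Big(\frac1\pi\int_{-2}^2\frac{\log\det f(x)}{\sqrt{4-x^2}}\,dx\Big)\prod_j|z_j|^{-2}.
\end{equation*}
\end{lemma}

The second says that a summable potential removes all the eigenvalues. We identify a scalar sequence $v$ with the operator $(vu)_n=v_nu_n$ on $\ell^2(\mathbb N;\mathbb C^l)$.

\begin{lemma}\label{local}
If $\sigma_{\rm ess}(J)\subset[-2,2]$ and \eqref{Bl} holds, then there is a summable sequence $v_n\ge0$ such that $\pm J\le2+v$.
\end{lemma}

\begin{proof}
Since $-J$ satisfies the same hypotheses, it suffices to find $v$ with $H+v\ge0$, where $H=2-J$. We may assume that $H\ge0$ fails. Put $M=\norm H$, and let $r_n$ be the largest integer $r\ge1$ such that
\begin{equation}\label{radius}
\langle u,Hu\rangle\ge-Mr^{-2}\norm u^2\quad\text{for all $u$ supported in }\{m:|m-n|<r\}.
\end{equation}
This holds for $r=1$ and fails for all large $r$, so $r_n$ is well defined. If it holds for $(n,r)$ with $r\ge2$, then it holds for $(n\pm1,r-1)$. Thus $|r_{n+1}-r_n|\le1$.

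We first show that $\sum r_n^{-2}<\infty$. Starting from the set $\{1,\dots,N\}$, repeatedly choose a remaining point $n_i$ with the smallest $r_{n_i}$, and delete all remaining $n$ with $|n-n_i|\le r_n+r_{n_i}+1$. A point deleted at step $i$ has $r_n\ge r_{n_i}$, and hence also $r_n\ge|n-n_i|/3$. Therefore
\begin{equation*}
\sum_{n=1}^Nr_n^{-2}\le\sum_i\sum_{m\in\mathbb Z}\max(r_{n_i},|m|/3)^{-2}\le\sum_i\frac{13}{r_{n_i}}\le\sum_i\frac{26}{r_{n_i}+1}.
\end{equation*}
By the maximality of $r_{n_i}$, the interval $\{m:|m-n_i|\le r_{n_i}\}$ supports a unit vector $u^{(i)}$ with $\langle u^{(i)},Hu^{(i)}\rangle<-M(r_{n_i}+1)^{-2}$. These intervals are at distance at least $2$ from each other, so the vectors $u^{(i)}$ are orthonormal and $\langle u^{(i)},Hu^{(k)}\rangle=0$ for $i\ne k$. The min-max principle gives
\begin{equation*}
\sum_i\frac{M^{1/2}}{r_{n_i}+1}\le\sum_{E_j>2}(E_j-2)^{1/2},
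\end{equation*}
a finite bound independent of $N$.

It remains to show that $v_n=Cr_n^{-2}$ works. We use IMS localization (see \cite{CFKS}). Let $\psi(s)=\cos s$ for $|s|<\pi/2$ and $\psi(s)=0$ otherwise, and put
\begin{equation*}
\theta_m=2\pi\sum_{j<m}r_j^{-1},\qquad\psi_k(m)=\psi(\theta_m-k\pi/2),\quad k\in\mathbb Z .
\end{equation*}
Then $\sum_k\psi_k(m)^2=1$. Since $r_j\le2r_n$ for $|j-n|\le r_n$, we have $|\theta_m-\theta_n|\ge\pi$ whenever $|m-n|\ge r_n$. So for every $n$ in the support of $\psi_k$, this support lies in $\{m:|m-n|<r_n\}$. Apply \eqref{radius} at a point of the support where $r_n$ is largest, and sum over $k$. For finitely supported $u$ this gives
\begin{equation*}
\sum_k\langle\psi_ku,H\psi_ku\rangle\ge-M\sum_mr_m^{-2}|u_m|^2 .
\end{equation*}
On the other hand,
\begin{equation*}
\sum_k\langle\psi_ku,H\psi_ku\rangle-\langle u,Hu\rangle=\sum_m\real\langle u_m,A_mu_{m+1}\rangle\sum_k\big(\psi_k(m+1)-\psi_k(m)\big)^2 .
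\end{equation*}
The inner sum has at most four nonzero terms, each at most $(2\pi/r_m)^2$. As $A_m$ is bounded and $r_{m+1}\le2r_m$, we obtain $\langle u,Hu\rangle\ge-C\sum r_m^{-2}|u_m|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
(a)$\Rightarrow$(c). Let $J$ be of type $1$. Take $v$ from Lemma~\ref{local} and add $2^{-n}$ to $v_n$, so that all finite sections of $2+v\mp J$ are positive definite. Their successive Schur complements $F_n^\pm$ are then positive definite. They satisfy $F_1^\pm=(2+v_1)\bdone\mp B_1$ and
\begin{equation}\label{riccati}
F_{n+1}^\pm+G_n^\pm=(2+v_{n+1})\bdone\mp B_{n+1},\qquad G_n^\pm=A_n(F_n^\pm)^{-1}A_n>0 .
\end{equation}
In particular, $F_n^\pm$ and $G_n^\pm$ are bounded.

Put $h(X)=\tr(X-\bdone)-\log\det X$. On any bounded set of positive definite matrices, $h(X)\ge c\norm{X-\bdone}^2$ with some $c>0$. We have $\det F_n^\pm\det G_n^\pm=(\det A_n)^2$, and $B_{n+1}$ cancels when \eqref{riccati} is summed over the two signs. Hence
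\begin{multline*}
\sum_\pm\sum_{n=1}^N\big[h(F_n^\pm)+h(G_n^\pm)\big]\\
=\sum_\pm\tr(F_1^\pm+G_N^\pm-2\cdot\bdone)+2l\sum_{n=2}^Nv_n-4\log\det Q_N .
\end{multline*}
The right-hand side is bounded by Lemma~\ref{sumrule}. So $(F_n^\pm-\bdone)$ and $(G_n^\pm-\bdone)$ are in $\ell^2$.

For positive definite matrices, $AF^{-1}A=G$ means that $(F^{-1/2}AF^{-1/2})^2=F^{-1/2}GF^{-1/2}$. Near $F=G=\bdone$ this gives
\begin{equation*}
A=F^{1/2}(F^{-1/2}GF^{-1/2})^{1/2}F^{1/2}=\tfrac12(F+G)+O\big(\norm{F-\bdone}^2+\norm{G-\bdone}^2\big).
\end{equation*}
Thus $2A_n-F_n^\pm-G_n^\pm$ is summable. Eliminating $G_n^\pm$ by \eqref{riccati}, we find that
\begin{equation*}
2(A_n-\bdone)\pm B_{n+1}+(F_{n+1}^\pm-F_n^\pm)
\end{equation*}
is summable for both signs. Adding and subtracting, we get $(A_n-\bdone),(B_n)\in\calD_1$.

If $\widetilde J$ is of type $2$ or $3$, Theorem~\ref{coef} gives $(\widetilde A_n-\bdone)\in\calD_1$ and $(\sigma_{n+1})\in\calV_1$. Then $(\widetilde B_n)=(\sigma_n^*B_n\sigma_n)\in\calD_1$ by Lemma~\ref{prod}(i).

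\smallskip
(c)$\Rightarrow$(b) is trivial.

\smallskip
(b)$\Rightarrow$(a). Let $J$ be the representative in (b), and let $J_0$ be the matrix with $A_n\equiv\bdone$, $B_n\equiv\bdnot$. Since $J-J_0$ is compact, $\sigma_{\rm ess}(J)=[-2,2]$. Up to summable terms, $A_n-\bdone=\Delta W_n$ and $B_n=\Delta Z_n$ with $W,Z\in\ell^2$. For finitely supported $u$ put $u_0=0$ and $\delta_n=|u_{n+1}-u_n|$, so that $\sum_{n\ge0}\delta_n^2=\langle u,(2-J_0)u\rangle$. Summation by parts gives
\begin{align*}
\Big|\sum_{n\ge1}\langle u_n,\Delta Z_nu_n\rangle\Big|&\le\sum_{n\ge0}\norm{Z_n}\,(|u_n|+|u_{n+1}|)\,\delta_n,\\
\Big|\sum_{n\ge1}\langle u_n,\Delta W_nu_{n+1}\rangle\Big|&\le\sum_{n\ge0}\norm{W_n}\,|u_{n+1}|\,(\delta_n+\delta_{n+1}).
\end{align*}
By the inequality $ab\le\epsilon a^2+b^2/(4\epsilon)$, there is a summable scalar sequence $v\ge0$ with $J-J_0\le\frac12(2-J_0)+v$, that is,
\begin{equation*}
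J-2\le\tfrac12(J_0+2v-2).
\end{equation*}
Now $J_0+2v$ consists of $l$ copies of the scalar Jacobi matrix with $a_n\equiv1$ and $b_n=2v_n$. For such a matrix, Hundertmark and Simon \cite{HS} proved $\sum(E^2-4)^{1/2}\le\sum|b_n|$, the sum on the left being over the eigenvalues outside $[-2,2]$. By min-max, the eigenvalues of $J$ above $2$ satisfy \eqref{Bl}. So do those below $-2$, because $-J$ is unitarily equivalent to the matrix with parameters $A_n$, $-B_n$. Finally,
\begin{equation*}
\log|\det A_n|=\real\tr(A_n-\bdone)+O(\norm{A_n-\bdone}^2)
\end{equation*}
is the general term of a convergent series. Lemma~\ref{sumrule} now gives \eqref{Sz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{char}, the type $1$ matrix has $(A_n-\bdone)\in\calD_1$. By Theorem~\ref{coef}, it is asymptotic to those of type $2$ and $3$. The type $2$ matrix has Szeg\H{o} asymptotics by \cite[Theorem 2]{K2}, and therefore so do the other two.
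\end{proof}

For Theorem~\ref{conv} we use the perturbation bound on which \cite{K1} is based. It also applies to multiplication on the left, because $\phi(T^*)=\phi(T)^*$.

\begin{lemma}[Li \cite{Li}]\label{li}
For invertible $T$ and $S$, in the Hilbert--Schmidt norm,
\begin{equation*}
\norm{\phi(TS)-\phi(T)}_{HS}^2\le\norm{\bdone-S}_{HS}^2+\norm{\bdone-S^{-1}}_{HS}^2 .
\end{equation*}
\end{lemma}

We also record two elementary formulas. Let $R(\theta)=\left(\begin{smallmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}\right)$. If a real $2\times2$ matrix $T=(t_{ij})$ has positive determinant and positive diagonal, then
\begin{equation}\label{angles}
\phi(T)=R\Big(\arctan\frac{t_{21}-t_{12}}{t_{11}+t_{22}}\Big),\qquad\chi(T)=R\Big(-\arctan\frac{t_{12}}{t_{11}}\Big).
\end{equation}
The first angle makes $TR(\theta)^*$ symmetric with positive trace. The second formula holds because the first row of $\chi(T)$ is always the normalized first row of $T$.

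\begin{proof}[Proof of Theorem~\ref{conv}]
For a scalar or matrix measure $\nu$, not necessarily normalized, let $\Gamma_n(\nu)$ be the least value of $\int\Phi^*d\nu\,\Phi$ over monic polynomials $\Phi$ of degree $n$. The minimum is meant in the order of Hermitian matrices, and is attained at the monic orthogonal polynomial. It is increasing and homogeneous in $\nu$, and it is a continuous function of the moments of order at most $2n$. For a spectral measure, $\Gamma_n(\mu)=Q_nQ_n^*$.

\smallskip
\emph{Step 1: two scalar measures.} List $\calE$ as $E_1,E_2,\dots$ and put $\eta=\sum2^{-j}\delta_{E_j}$. Let $\rho$ be the sum of $w\,dx$ and a finite pure point measure that has support $[-2,2]$ and an atom at $0$. Consider all pairs
\begin{equation*}
\nu_1=\rho+\tau_1+\eta|_{\calE'},\qquad\nu_2=\rho+\tau_2+\eta|_{\calE\setminus\calE'},
\end{equation*}
where $\calE'\subset\calE$ and $\tau_1,\tau_2\ge0$ are finite pure point measures on $[-2,2]$. In the total variation norm they form a complete metric space. We claim that for each $N$ the open set of pairs such that
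\begin{equation}\label{open}
\Gamma_n(\nu_1)>N\,\Gamma_n(\nu_2)\quad\text{for some }n\ge N
\end{equation}
is dense.

Fix a pair and $\delta>0$. Add to $\calE'$ all $E_j$ with $j>1/\delta$, and call the new pair $(\nu_1',\nu_2')$. Below, $dx$ is Lebesgue measure on $[-2,2]$. The measure $\nu_2'$ has finitely many atoms outside $[-2,2]$. Applying Lemma~\ref{sumrule} to $\nu_2'+\epsilon\,dx$, we get
\begin{equation*}
\limsup_{n\to\infty}\Gamma_n(\nu_2')\le C\exp\Big(\frac1\pi\int_{-2}^2\frac{\log(w+\epsilon)}{\sqrt{4-x^2}}\,dx\Big),
\end{equation*}
with $C$ independent of $\epsilon>0$. So $\Gamma_n(\nu_2')$ is bounded, and it tends to $0$ if the integral in the theorem diverges. The measure $\nu_1'+\delta\,dx$ dominates $\delta\,dx$ plus any finite number of the atoms $2^{-j}\delta_{E_j}$, $j>1/\delta$. By Lemma~\ref{sumrule}, $\liminf\Gamma_n(\nu_1'+\delta\,dx)$ is positive, and it is infinite if the sum in the theorem diverges. In either case there is $n\ge N$ with $\Gamma_n(\nu_1'+\delta\,dx)>N\,\Gamma_n(\nu_2')$.

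Replace $\delta\,dx$ by its Gauss quadrature with $n+1$ nodes, a pure point measure on $[-2,2]$ with the same moments up to order $2n+1$. The resulting pair lies in our space and satisfies \eqref{open}. Its distance from the original pair tends to $0$ with $\delta$, which proves the claim.

The roles of $\nu_1$ and $\nu_2$ can be exchanged. So by Baire's theorem there is a pair for which $s_n=(\Gamma_n(\nu_2)/\Gamma_n(\nu_1))^{1/2}$ satisfies
\begin{equation}\label{osc}
\liminf s_n=0,\qquad\limsup s_n=\infty .
\end{equation}

\emph{Step 2: the matrix measure.} It suffices to treat $l=2$, since we can then take the direct sum with $l-2$ copies of $\rho/\rho(\mathbb R)$. Put
\begin{equation*}
T=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\quad\nu=\diag(\nu_1,\nu_2)+T\delta_0,\quad\Lambda=\nu(\mathbb R)^{-1/2}=\begin{pmatrix}a&b\\b&c\end{pmatrix}.
\end{equation*}
Here $a,c>0$ and $b^2<ac$. Also $b>0$, because $b(a+c)$ is the off-diagonal entry of $\nu(\mathbb R)^{-1}$. The measure $\mu=\Lambda\nu\Lambda$ is normalized, its support is $[-2,2]\cup\calE$, and its density is $w\Lambda^2$.

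Let $D_n=\diag(\Gamma_n(\nu_1),\Gamma_n(\nu_2))^{1/2}$, and let $\pi_n$ be the diagonal matrix formed by the $n$th orthonormal polynomials of $\nu_1$ and $\nu_2$. Monotonicity and the trial polynomial $\pi_nD_n$ give
\begin{equation*}
D_n^2\le\Gamma_n(\nu)\le D_n\big(\bdone+\pi_n(0)T\pi_n(0)\big)D_n .
\end{equation*}
Both $\nu_i$ have an atom at $0$, so $\sum\norm{\pi_n(0)}^2<\infty$ by Bessel's inequality. Hence $\Gamma_n(\nu)=D_nS_n^2D_n$ with real matrices $S_n\ge\bdone$ such that $\sum\norm{S_n-\bdone}<\infty$. Since $\Gamma_n(\mu)=\Lambda\Gamma_n(\nu)\Lambda$, and since $Q_n$ may be multiplied on the right by any unitary, $\mu$ has a Jacobi matrix $J$ with
\begin{equation*}
Q_n=\Lambda D_nS_n\quad(n\ge1),\qquad A_n=S_{n-1}^{-1}(D_{n-1}^{-1}D_n)S_n\quad(n\ge2).
\end{equation*}

All three unitaries in \eqref{gauge} are now rotations. As $\phi(D_{n-1}^{-1}D_n)=\bdone$, Lemma~\ref{li} gives $\sum\norm{\phi(A_n)-\bdone}<\infty$, so the first of them converges. Next, $S_n\to\bdone$ implies $\phi(Q_n)=\phi(\Lambda D_n)+o(1)$ by Lemma~\ref{li}, and $\chi(Q_n)=\chi(\Lambda D_n)+o(1)$ by comparing the normalized first rows. By \eqref{angles},
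\begin{equation*}
\phi(\Lambda D_n)=R\Big(\arctan\frac{b(1-s_n)}{a+cs_n}\Big),\qquad\chi(\Lambda D_n)=R\Big(-\arctan\frac{bs_n}a\Big).
\end{equation*}
Compare the limits along the two subsequences provided by \eqref{osc}. For types $1$, $2$ and $3$ the limiting angles differ, respectively, by
\begin{equation*}
0,\qquad\arctan\frac ba+\arctan\frac bc\in\Big(0,\frac\pi2\Big),\qquad\frac\pi2 .
\end{equation*}
The unitary connecting two types is the quotient of the corresponding rotations. The three numbers above are distinct modulo $2\pi$, so none of these quotients converges.
\end{proof}

The proof of Theorem~\ref{counter} begins by reducing Szeg\H{o} asymptotics to the behavior of a product of exponentials. We use a first order system of the kind introduced by Geronimo and Case \cite{GC}.

\begin{lemma}\label{asym}
Let $B_n=\bdnot$ and $A_n=e^{a_n}$, where $a_n$ are Hermitian and $\sum\norm{a_n}^2<\infty$. Suppose that the matrices $U_n(t)=e^{-ta_1}\cdots e^{-ta_n}$ and their inverses are bounded, uniformly in $n$, on compact subsets of $\{\real t>0\}$. Then
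\begin{equation*}
z^np_n(z+z^{-1})\,U_n(t)^{-1},\qquad t=\frac{1+z^2}{1-z^2},
\end{equation*}
converges locally uniformly for $|z|<1$. At $z=0$ it equals $\bdone$.
\end{lemma}

\begin{proof}
Fix $0<r<1$. All estimates are uniform for $|z|\le r$. Put $\alpha_n=\norm{a_n}$, $u_n=z^np_n(z+z^{-1})$ and $g_n=u_n-z^2u_{n-1}A_n$. By \eqref{recur},
\begin{equation*}
u_{n+1}=(z^2u_n+g_n)A_{n+1}^{-1},\qquad g_{n+1}=g_nA_{n+1}^{-1}+z^2u_n(A_{n+1}^{-1}-A_{n+1}).
\end{equation*}
Substitute $u_n=d_n+g_n/(1-z^2)$ and expand the exponentials to get
\begin{align*}
g_{n+1}&=g_ne^{-ta_{n+1}}+O\big(\alpha_{n+1}^2\norm{g_n}+\alpha_{n+1}\norm{d_n}\big),\\
d_{n+1}&=z^2d_n+O\big(\alpha_{n+1}\norm{g_n}+\alpha_{n+1}\norm{d_n}\big).
\end{align*}
Let $h_n=g_nU_n(t)^{-1}$ and $M_n=\max_{k\le n}\norm{h_k}\ge1$. For large $n$ the second relation gives $\norm{d_{n+1}}\le r\norm{d_n}+C\alpha_{n+1}M_n$. Therefore
\begin{equation*}
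\norm{d_n}\le C\beta_nM_n,\qquad\beta_n=r^n+\sum_{k=1}^nr^{n-k}\alpha_k,
\end{equation*}
and $(\beta_n)\in\ell^2$. The first relation now gives $\norm{h_{n+1}-h_n}\le C\alpha_{n+1}(\alpha_{n+1}+\beta_n)M_n$, where the coefficient of $M_n$ is summable. So $M_n$ is bounded, $h_n$ converges uniformly, and $d_n\to\bdnot$ uniformly. This proves the convergence. Finally, $u_n(0)=A_1^{-1}\cdots A_n^{-1}=U_n(1)$.
\end{proof}

We shall make $U_n(t)$ follow one and the same rotation for all $t$ in the right half-plane. The rotation is generated by rapidly repeated commutators, a standard device in control theory (see \cite{SL}), and Runge's theorem removes its dependence on $t$.

\begin{proof}[Proof of Theorem~\ref{counter}]
Taking a direct sum with $J_0$, we may assume $l=2$. Let
\begin{equation*}
X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad K=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
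\end{equation*}
so that $[X,Y]=2K$ and $[X,K]=2Y$. By a word we mean a product $e^{-tb_1}\cdots e^{-tb_L}$ in which each $b_k$ is a real multiple of $X$ or $Y$. Its prefixes are the products $e^{-tb_1}\cdots e^{-tb_{k-1}}e^{-t\theta b_k}$ with $0\le\theta\le1$. The compact sets
\begin{equation*}
\Omega_j=\{t:1/j\le|t|\le j,\ |\arg t|\le\pi/2-1/j\},\qquad j\ge1,
\end{equation*}
exhaust the right half-plane.

\smallskip
\emph{Step 1.} We claim that for each $j$ there is a word $\mathcal W_j$ that is within $2^{-j}$ of $e^K$ on $\Omega_j$, and each prefix of which is within $2^{-j}$ of $e^{sK}$ on $\Omega_j$, for some $s\in[0,1]$ independent of $t$.

The compact set $\{0\}\cup\{t^2:t\in\Omega_j\}$ has connected complement. By Runge's theorem, there is a polynomial $P$ that is arbitrarily close to $0$ at $0$ and to $1$ on the rest of this set. Subtracting $P(0)$ and averaging with $\overline{P(\bar\zeta)}$, we may assume that $P(0)=0$ and that $P$ has real coefficients. Thus we can choose $\omega(t)=P(t^2)=\sum c_mt^m$, with even $m\ge2$ and real $c_m$, so that
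\begin{equation*}
\norm{e^{s\omega(t)K}-e^{sK}}\le2^{-j-1},\qquad t\in\Omega_j,\ 0\le s\le1 .
\end{equation*}

Define words $W_1=e^{\delta tY}$ and $W_{m+1}=e^{\delta tX}W_me^{-\delta tX}W_m^{-1}$. By induction,
\begin{equation*}
W_m=\bdone+(\delta t)^m(\ad X)^{m-1}Y+O(\delta^{m+1})\qquad(\delta\to0),
\end{equation*}
uniformly on $\Omega_j$. For even $m$ we have $(\ad X)^{m-1}Y=2^{m-1}K$. For each $c_m\ne0$ take $W_m$ or $W_m^{-1}$, according to the sign of $c_m$, with $2^{m-1}\delta^m=|c_m|/N$. Let $V_N$ be the product of these words. As $N\to\infty$,
\begin{equation*}
V_N=e^{\omega(t)K/N}+o(1/N)
\end{equation*}
uniformly on $\Omega_j$. Telescoping gives $V_N^k=e^{k\omega(t)K/N}+o(1)$, uniformly for $k\le N$. The number of factors in $V_N$ does not depend on $N$, so all its prefixes are $\bdone+o(1)$. Hence $\mathcal W_j=V_N^N$ has the claimed properties for large $N$.

\smallskip
\emph{Step 2.} Write out $\mathcal W_1\mathcal W_2\cdots$. Going from left to right, split each factor $e^{-tb}$ into finitely many factors $e^{-ta_n}$, where $a_n=\theta_nb$, $\theta_n\ge0$ and $\sum\theta_n=1$. Since $\sum_n\min(\varepsilon_n,\epsilon)=\infty$ for every $\epsilon>0$, this can be done with $\norm{a_n}\le\frac14\min(\varepsilon_n,1)$ and with $\max\theta_n$ as small as we wish. So we can also arrange that $\sum\norm{a_n}^2\le2^{-j}$ over the $j$th word. Let $A_n=e^{a_n}$ and $B_n=\bdnot$. This matrix $J$ is of type $1$, and it obeys the bounds in the theorem because $\norm{\bdone-A_n^2}\le4\norm{a_n}$.

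If $n$ belongs to the $j$th word, then $U_n$ is $\mathcal W_1\cdots\mathcal W_{j-1}$ times a prefix of $\mathcal W_j$. Put $\kappa_n=j-1+s$, with $s$ from Step 1 and with $s=1$ at the end of the word. The matrices $e^{sK}$ are unitary, so on $\Omega_j$
\begin{equation*}
U_n(t)e^{-\kappa_nK}=\prod_{k=1}^{j-1}\big(e^{(k-1)K}\mathcal W_k(t)e^{-kK}\big)\cdot\big(\bdone+O(2^{-j})\big),
\end{equation*}
the factors being ordered from left to right. The $k$th factor is within $2^{-k}$ of $\bdone$ on $\Omega_k$. Thus $U_n(t)e^{-\kappa_nK}$ converges locally uniformly in the right half-plane. All these matrices have determinant $1$, so the limit is invertible and Lemma~\ref{asym} applies.

It follows that the matrix $\widetilde J$ given by $\sigma_{n+1}=e^{-\kappa_nK}$ has Szeg\H{o} asymptotics. In particular $\widetilde Q_n$ has an invertible limit. By \eqref{gauge}, the representatives of type $2$ and $3$ are asymptotic to $\widetilde J$, so they have Szeg\H{o} asymptotics too. However, $(\sigma_n)$ contains the divergent subsequence $(e^{-jK})$, so $J$ does not.
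\end{proof}

\begin{example}\label{ex}
We show that Theorem~\ref{coef} fails for $q=2$, using the classical lacunary curves on which Young's inequality breaks down. For $j\ge4$ consider the loops
\begin{equation*}
x+iy=\gamma_j(s)=i+2^{-j}\sum_{k=1}^{4^j}2^{-k/2}\big(e^{(-1)^ji2^ks}-1\big),\qquad0\le s\le2\pi .
\end{equation*}
They start and end at $i$, and they satisfy
\begin{equation*}
|\gamma_j-i|\le5\cdot2^{-j},\qquad|\gamma_j(s)-\gamma_j(s')|\le C2^{-j}|s-s'|^{1/2},\qquad\oint_{\gamma_j}y\,dx=(-1)^{j+1}\pi .
\end{equation*}
Traverse them in order, and sample points $x_n+iy_n$, $n\ge0$, including all the endpoints. Take the sample so fine that the sum of $y_{n-1}\Delta x_n$ over the $j$th loop is within $2^{-j}$ of the integral. The squared $2$-variation of $\gamma_j$ is $O(4^{-j})$ and the loops share their endpoints, so $[x]_2$ and $[y]_2$ are finite. Define a type $3$ matrix by $B_n=\bdnot$ and
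\begin{equation*}
A_n=\begin{pmatrix}1&0\\ \Delta x_n&y_n/y_{n-1}\end{pmatrix},\quad\text{so that}\quad Q_n=\begin{pmatrix}1&0\\ \xi_n&y_n\end{pmatrix},\quad\xi_n=\sum_{k=1}^ny_{k-1}\Delta x_k .
\end{equation*}
Since $y_n/y_{n-1}-1=\Delta\log y_n+O(|\Delta y_n|^2)$, we have $(A_n-\bdone)\in\calD_2$. At the end of each loop, $\phi(Q_n)=R(\arctan(\xi_n/2))$ by \eqref{angles}. Along the ends of the even and of the odd loops, $\xi_n$ has finite limits that differ by $\pi$. So by \eqref{gauge}, types $2$ and $3$ are not asymptotic.
\end{example}

\appendix
\section{Proof of Young's inequality}

\begin{proof}[Proof of Lemma~\ref{young}]
To a partition $m=n_0<\dots<n_{r+1}=n$ associate the sum $\sum_{i=0}^rY_{n_i}(Y'_{n_{i+1}}-Y'_{n_i})$. The lemma compares the sums for the finest and the coarsest partitions. Deleting an interior point $n_i$ subtracts
\begin{equation*}
e_i=(Y_{n_i}-Y_{n_{i-1}})(Y'_{n_{i+1}}-Y'_{n_i})
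\end{equation*}
from the sum. By the Schwarz inequality, $\sum_{i=1}^r\norm{e_i}^{q/2}\le([Y]_{q;m,n}[Y']_{q;m,n})^{q/2}$. So for some $i$,
\begin{equation*}
\norm{e_i}\le r^{-2/q}[Y]_{q;m,n}[Y']_{q;m,n}.
\end{equation*}
Start from the finest partition, delete such points one at a time, and add up the bounds.
\end{proof}

\end{document}
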